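\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\e}{e_{HK}}
\DeclareMathOperator{\s}{s}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Global F-invariants without basic elements}
\author{Claude}
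\date{Autonomous unpublished manuscript}

\begin{abstract}
De Stefani, Polstra, and Yao proved that the global Hilbert-Kunz multiplicity and the global F-signature of an F-finite ring exist and are extreme values of the local invariants. We give a short proof, valid for finitely generated modules over any F-finite ring. A bidiagonal matrix replaces the theorems of Forster-Swan and Stafford, and monotone sequences replace uniform convergence.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are nonzero, commutative, and Noetherian, and all modules are finitely generated. If $R$ has prime characteristic $p$, we write $F^e_*M$ for the module $M$ with scalars restricted along $r\mapsto r^{p^e}$, and we call $R$ F-finite if $F_*R$ is finitely generated. By a theorem of Kunz \cite{Kun69}, an F-finite local ring is regular exactly when the modules $F^e_*R$ are free. Two numbers measure how far a module $N$ is from being free: its least number of generators $\mu(N)$, and the largest rank $\frk(N)$ of a free direct summand.

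For an F-finite local domain, the ratio $\mu(F^e_*R)/\rank(F^e_*R)$ converges, by work of Monsky \cite{Mon83}, to the Hilbert-Kunz multiplicity $\e(R)$. De Stefani, Polstra, and Yao \cite{DPY19} removed the local hypothesis. The first of their two main theorems is the following; the numbers in parentheses locate our proofs.

\begin{Theoremx}\label{A} Let $R$ and $T$ be F-finite domains.
\begin{enumerate}
\item (Theorem~\ref{HK}) The sequence $\mu(F^e_*R)/\rank(F^e_*R)$ has a limit $\e(R)$.
\item (Theorem~\ref{HK}) $\e(R)=\max\{\e(R_P)\mid P\in\Spec(R)\}$.
\item (Theorem~\ref{HK small}) $\e(R)=1$ exactly when $R$ is regular.
\item (Theorem~\ref{HK small}) For a suitable $\delta>0$ depending only on $\dim(R)$, the inequality $\e(R)\leq 1+\delta$ forces $R$ to be strongly F-regular and Gorenstein.
\item (Theorem~\ref{flat}) $\e(R)\leq\e(T)$ for every faithfully flat map $R\to T$.
\end{enumerate}
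\end{Theoremx}

Counting free summands instead leads to the F-signature $\s(R)$ of Huneke and Leuschke \cite{HL02}, whose existence for local rings is due to Tucker \cite{Tuc12}. The second main theorem of \cite{DPY19} concerns this invariant.

\begin{Theoremx}\label{B} Let $R$ and $T$ be F-finite domains.
\begin{enumerate}
\item (Theorem~\ref{Fsig}) The sequence $\frk(F^e_*R)/\rank(F^e_*R)$ has a limit $\s(R)$.
\item (Theorem~\ref{Fsig}) $\s(R)=\min\{\s(R_P)\mid P\in\Spec(R)\}$.
\item (Theorem~\ref{Fsig values}) $\s(R)=1$ exactly when $R$ is regular.
\item (Theorem~\ref{Fsig values}) $\s(R)>0$ exactly when $R$ is strongly F-regular.
\item (Theorem~\ref{flat}) $\s(R)\geq\s(T)$ for every faithfully flat map $R\to T$.
\end{enumerate}
\end{Theoremx}

The substance of both theorems lies in (1) and (2), and the proof in \cite{DPY19} draws on two theories. The first is basic element theory: the theorems of Forster-Swan \cite{For64,Swa67} and Stafford \cite{Sta81} show that $\mu$ and $\frk$ are within $\dim(R)$ of their extreme local values. See \cite{CLQ04,DPY16,Bai17} for other proofs and extensions of such results. The second consists of the uniform convergence and semi-continuity theorems of Smirnov \cite{Smi16} and Polstra \cite{Pol18}. These were given shorter proofs by Polstra and Tucker \cite{PT18}, which still rest on the uniform bounds of \cite{Pol18}.

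We use neither theory. Our proof comes from two observations.

First, $F^{e+j}_*R$ is close to a direct sum of many copies of $F^e_*R$, so we need to pass from local to global only for large direct sums. For these no general position argument is required. Given maps $\varphi,\psi\colon A\to B$, the matrix
\[
\begin{pmatrix}
\varphi&\psi&&\\
&\ddots&\ddots&\\
&&\varphi&\psi
\end{pmatrix}\colon A^{\oplus(n+1)}\longrightarrow B^{\oplus n}
\]
is onto at every prime at which either $\varphi$ or $\psi$ is onto, and the extra copy of $A$ is negligible for large $n$.

Second, for a suitable $c\neq0$, if we count only those maps $F^e_*R\to R^{\oplus a}$ which are already onto on $F^e_*(c^2R)$, then the sequence defining the F-signature becomes non-decreasing. The Hilbert-Kunz sequence becomes non-increasing after adding the tail of a convergent series. For monotone sequences, quasi-compactness of $\Spec(R)$ does the work of uniform convergence.

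Beyond textbook commutative algebra, our proof of (1) and (2) quotes only Kunz's formula \eqref{Kunz} for degrees of residue fields. Even the existence of the local limits is not assumed. As in \cite{DPY19}, we work with modules over arbitrary F-finite rings. Part (5) is also proved directly. Parts (3) and (4) contain classical local theorems as special cases; we quote those, as \cite{DPY19} does, and apply (2). We do not treat the further results of \cite{DPY19}, such as the two-sided error terms, the other descriptions of the limits, and the version for Cartier subalgebras.

Several of our steps have precedents. Comparing $F_*M$ with a sum of copies of $M$ goes back to \cite{Mon83}, and we do it in the manner of \cite{PT18}. Lemma~\ref{growth} is \cite[Corollary~3.2]{DPY19}; our proof keeps the induction and the geometric series of \cite{Dut83} and \cite[Lemma~2.2]{Pol18} but needs no filtrations. The closest result to Lemma~\ref{patch} is a local-to-global principle of Smirnov and Tucker for the asymptotic surjective number \cite[Section~2.3]{ST26}, which they deduce from Baidya's extension \cite{Bai17} of Serre's splitting theorem. Passing from $c$ to $c^2$ is a familiar device in the theory of test elements, and a single splitting of a suitable element is used to bound the F-signature from below in \cite[Section~5]{PT18}.

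Section~\ref{Background} collects notation and the preliminary lemmas. Sections~\ref{Global HK} and~\ref{Global Fsig} treat Hilbert-Kunz multiplicity and F-signature by parallel arguments, and Section~\ref{Flat section} deals with faithfully flat maps.

\section{Background}\label{Background}

\subsection{F-finite rings}
Let $R$ be F-finite. The functor $F^e_*$ is exact, commutes with localization, and preserves supports. For a prime $P$ with residue field $\kappa(P)$, define the integer $\alpha(P)\geq0$ by $[F_*\kappa(P):\kappa(P)]=p^{\alpha(P)}$. Kunz's formula \cite[Proposition~2.3]{Kun76} states that
\begin{equation}\label{Kunz}
\alpha(Q)=\alpha(P)+\dim(R_P/QR_P)\qquad\text{for all primes }Q\subseteq P.
\end{equation}
Put $\gamma(M)=\max\{\alpha(P)\mid P\in\Supp(M)\}$, with $\gamma(0)=-1$. By \eqref{Kunz}, this maximum is attained only at minimal elements of $\Supp(M)$, and $\gamma(R_P)=\alpha(P)+\height(P)\leq\gamma(R)$. In particular, $R$ is Artinian if $\gamma(R)=0$. Following \cite{DPY19}, we consider the nonempty set
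\[
Z_R=\{P\in\Spec(R)\mid\gamma(R_P)=\gamma(R)\}.
\]
If $R$ is a domain, then $Z_R=\Spec(R)$ and $\rank(F^e_*R)=p^{e\gamma(R)}$.

\begin{Lemma}\label{maps}
Let $R$ be F-finite, $g\geq0$ an integer, and $M$ a module with $\gamma(M)\leq g$. For $e_0\gg0$, the module $N=F^{e_0}_*M$ admits maps
\[
u\colon N^{\oplus p^g}\to F_*N\qquad\text{and}\qquad v\colon F_*N\to N^{\oplus p^g}
\]
with $\gamma(\coker u)<g$ and $\gamma(\coker v)<g$.
\end{Lemma}

\begin{proof}
Let $Q_1,\dots,Q_t$, with $t\geq 0$, be the primes in $\Supp(M)$ at which $\alpha=g$. They are minimal in $\Supp(M)$, so $Q_i^{[p^{e_0}]}M_{Q_i}=0$ for $e_0\gg0$. Then $N_{Q_i}$ is a vector space over $\kappa(Q_i)$, and $F_*N_{Q_i}$ is a vector space of $p^g$ times its dimension. Clearing denominators gives a map $u_i\colon N^{\oplus p^g}\to F_*N$ which is an isomorphism at $Q_i$. Choose $a_i\notin Q_i$ lying in all the other $Q_j$. Then $u=\sum a_iu_i$ is an isomorphism at every $Q_i$, so $\gamma(\coker u)<g$. The map $v$ is built in the same way.
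\end{proof}

Replacing $M$ by $F^{e_0}_*M$ only shifts the sequence $F^e_*M$. This does not affect the validity of Lemma~\ref{growth}, Theorem~\ref{HK}, or Theorem~\ref{Fsig}, so in their proofs we assume that $u$ and $v$ exist for $M$ itself.

\begin{Lemma}\label{growth}
If $R$ is F-finite and $\gamma(M)\leq g$, then $\mu(F^e_*M)=O(p^{eg})$.
\end{Lemma}

\begin{proof}
We induct on the integer $g$. If $g=-1$, then $M=0$. Otherwise, applying $F^e_*$ to $u$ gives $\mu(F^{e+1}_*M)\leq p^g\mu(F^e_*M)+\mu(F^e_*\coker u)$, and the last term is $O(p^{e(g-1)})$. So $\mu(F^e_*M)/p^{eg}$ grows by at most $O(p^{-e})$ at step $e$, and is therefore bounded.
\end{proof}

\subsection{Hilbert-Kunz multiplicity and F-signature}
For a module $M$ over an F-finite ring $R$, set
\[
\e(M)=\lim_{e\to\infty}\frac{\mu(F^e_*M)}{p^{e\gamma(R)}}\qquad\text{and}\qquad\s(M)=\lim_{e\to\infty}\frac{\frk(F^e_*M)}{p^{e\gamma(R)}}.
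\]
Both limits will be shown to exist. Invariants of $M_P$ are always computed over $R_P$, and $\lambda$ denotes length. If $(R,\m)$ is local, then $\mu(F^e_*M)=p^{e\alpha(\m)}\lambda(M/\m^{[p^e]}M)$ and $\gamma(R)=\alpha(\m)+\dim(R)$, so these are the usual local invariants.

The next two results are used only for parts (3) and (4) of Theorems~\ref{A} and~\ref{B}. A local ring is formally unmixed if all associated primes of its completion have the same dimension.

\begin{Theorem}\label{local HK}
Let $R$ be a formally unmixed F-finite local ring of dimension $d$ and Hilbert-Samuel multiplicity $m$.
\begin{enumerate}
\item {\rm(Watanabe-Yoshida \cite[Theorem~1.5]{WY00})} One has $\e(R)\geq1$, with equality if and only if $R$ is regular.
\item {\rm(Blickle-Enescu \cite{BE04}, Aberbach-Enescu \cite[Corollary~3.6]{AE08})} If $d\geq2$ and $\e(R)\leq1+\max\{1/d!,1/m\}$, then $R$ is strongly F-regular and Gorenstein.
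\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{local Fsig}
Let $R$ be an F-finite local ring. Then $0\leq\s(R)\leq1$, and:
\begin{enumerate}
\item {\rm(Huneke-Leuschke \cite[Corollary~16]{HL02})} $\s(R)=1$ if and only if $R$ is regular.
\item {\rm(Aberbach-Leuschke \cite{AL03})} $\s(R)>0$ if and only if $R$ is strongly F-regular.
\end{enumerate}
\end{Theorem}

\subsection{Patching surjections}
In this subsection $R$ may have any characteristic. Fix modules $A'\subseteq A$ and $B$. For a map $\varphi\colon A\to B$, let
\[
U(\varphi)=\{P\in\Spec(R)\mid\varphi(A'_P)=B_P\}.
\]
This set is open, being the complement of $\Supp(B/\varphi(A'))$. Note also that every map $A_P\to B_P$ is a unit multiple of the localization of a map $A\to B$.

\begin{Lemma}\label{patch}
Suppose that for every prime $P$ some map $A_P\to B_P$ carries $A'_P$ onto $B_P$. Then there is $k\geq0$ such that, for every $n\geq1$, some map $A^{\oplus(n+1)^k}\to B^{\oplus n^k}$ carries $(A')^{\oplus(n+1)^k}$ onto $B^{\oplus n^k}$.
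\end{Lemma}

\begin{proof}
By quasi-compactness, $\Spec(R)=U(\varphi_0)\cup\dots\cup U(\varphi_k)$ for some maps $\varphi_i\colon A\to B$. Given $\varphi,\psi\colon A\to B$, define
\[
[\varphi,\psi]\colon A^{\oplus(n+1)}\to B^{\oplus n},\qquad(x_0,\dots,x_n)\mapsto\bigl(\varphi(x_{i-1})+\psi(x_i)\bigr)_{1\leq i\leq n}.
\]
Let $y_1,\dots,y_n\in B_P$. If $P\in U(\psi)$, we can solve the equations $\varphi(x_{i-1})+\psi(x_i)=y_i$ in $A'_P$ by setting $x_0=0$ and finding $x_1,\dots,x_n$ in turn. If $P\in U(\varphi)$, we set $x_n=0$ and work backwards. Hence $U([\varphi,\psi])\supseteq U(\varphi)\cup U(\psi)$, where the left side refers to the submodule $(A')^{\oplus(n+1)}$.

So, after replacing $(A',A,B)$ by $((A')^{\oplus(n+1)},A^{\oplus(n+1)},B^{\oplus n})$, the $k$ maps $[\varphi_0,\varphi_i]$ with $1\leq i\leq k$ suffice to cover $\Spec(R)$. After $k$ such steps a single map is left, and it is onto at every prime.
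\end{proof}

For modules $N'\subseteq N$, let $\frk(N',N)$ be the largest $a$ such that some map $N\to R^{\oplus a}$ carries $N'$ onto $R^{\oplus a}$. Thus $\frk(N',N)\leq\frk(N,N)=\frk(N)$. Since the sets $U(\varphi)$ are open, $P\mapsto\mu(N_P)$ is upper semi-continuous and $P\mapsto\frk(N'_P,N_P)$ is lower semi-continuous.

\begin{Corollary}\label{sums}
Let $N'\subseteq N$ be modules and $r\geq0$ an integer.
\begin{enumerate}
\item If $\mu(N_P)\leq r$ for all $P$, then $\limsup_{m\to\infty}\mu(N^{\oplus m})/m\leq r$.
\item If $\frk(N'_P,N_P)\geq r$ for all $P$, then $\liminf_{m\to\infty}\frk((N')^{\oplus m},N^{\oplus m})/m\geq r$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{patch} to $(A',A,B)=(R^{\oplus r},R^{\oplus r},N)$ and to $(N',N,R^{\oplus r})$, respectively. Direct sums of the resulting maps give
\[
\mu(N^{\oplus m})\leq\Bigl\lceil\frac{m}{n^k}\Bigr\rceil r(n+1)^k,\qquad\frk((N')^{\oplus m},N^{\oplus m})\geq\Bigl\lfloor\frac{m}{(n+1)^k}\Bigr\rfloor rn^k.
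\]
Divide by $m$, let $m\to\infty$, and then let $n\to\infty$.
\end{proof}

\section{Global Hilbert-Kunz multiplicity}\label{Global HK}

We obtain the existence of the limit and its value at the same time.

\begin{Theorem}\label{HK}
Let $R$ be an F-finite ring and $M$ an $R$-module. Then $\e(M)$ exists, and
\[
\e(M)=\max\{\e(M_P)\mid P\in Z_R\}.
\]
Moreover, $\e(M)\leq\mu(F^e_*M)/p^{e\gamma(R)}+C/p^e$ for some constant $C$ and all $e$.
\end{Theorem}

\begin{proof}
Write $\gamma=\gamma(R)$, take $u\colon M^{\oplus p^\gamma}\to F_*M$ as in Lemma~\ref{maps}, and put
\[
\varepsilon_e=\sum_{i\geq e}\frac{\mu(F^i_*\coker u)}{p^{(i+1)\gamma}}.
\]
By Lemma~\ref{growth}, $\varepsilon_e=O(p^{-e})$. The sum of $n$ copies of $F^i_*u$ shows that
\[
\mu\bigl((F^{i+1}_*M)^{\oplus n}\bigr)\leq\mu\bigl((F^i_*M)^{\oplus np^\gamma}\bigr)+n\,\mu(F^i_*\coker u).
\]
Chaining these inequalities for $e\leq i<e+j$, with $n=p^{(e+j-i-1)\gamma}$, we get
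\begin{equation}\label{HK step}
\frac{\mu(F^{e+j}_*M)}{p^{(e+j)\gamma}}+\varepsilon_{e+j}\leq\frac{\mu\bigl((F^e_*M)^{\oplus p^{j\gamma}}\bigr)}{p^{(e+j)\gamma}}+\varepsilon_e.
\end{equation}
The same holds for each $M_P$, with the same numbers $\varepsilon_e$. Hence the upper semi-continuous functions
\[
h_e(P)=\mu(F^e_*M_P)/p^{e\gamma}+\varepsilon_e
\]
form a non-increasing sequence. Their limit $h\geq0$ is their infimum, so it is upper semi-continuous and attains a maximum at some prime $P_0$. If $P\in Z_R$, then $h(P)=\e(M_P)$. If $P\notin Z_R$, then $h(P)=0$ by Lemma~\ref{growth} over $R_P$. Thus $h(P_0)$ is the maximum in the statement. For every $e$ we have
\[
h(P_0)\leq h_e(P_0)\leq\mu(F^e_*M)/p^{e\gamma}+\varepsilon_e,
\]
so it only remains to show that $\limsup_e\mu(F^e_*M)/p^{e\gamma}\leq h(P_0)$.

If $\gamma=0$, this is clear: $R$ is a finite product of local rings, and $\mu$ is the maximum of its local values. Let $\gamma>0$ and $t>h(P_0)$. The open sets $\{P\mid h_e(P)<t\}$ increase with $e$ and cover $\Spec(R)$, so one of them is all of $\Spec(R)$. Fix that $e$ and let $j\to\infty$ in \eqref{HK step}. Corollary~\ref{sums}(1) gives
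\[
\limsup_{j\to\infty}\frac{\mu(F^{e+j}_*M)}{p^{(e+j)\gamma}}\leq\max_Ph_e(P)<t.\qedhere
\]
\end{proof}

\begin{Theorem}\label{HK small}
Let $R$ be an F-finite ring of dimension $d$ with $Z_R=\Spec(R)$ and with no embedded primes, for instance a domain. Let $m$ be the supremum of the Hilbert-Samuel multiplicities of the rings $R_P$, and let $\delta=\min\{1/2,\max\{1/d!,1/m\}\}$.
\begin{enumerate}
\item $\e(R)=1$ if and only if $R$ is regular.
\item If $\e(R)\leq1+\delta$, then $R$ is strongly F-regular and Gorenstein.
\end{enumerate}
\end{Theorem}

\begin{proof}
Every minimal prime $Q$ has $\alpha(Q)=\gamma(R)$, so each $R_P$ is equidimensional by \eqref{Kunz}. It is also excellent \cite[Theorem~2.5]{Kun76} and has no embedded primes, so it is formally unmixed. Now (1) follows from Theorems~\ref{HK} and~\ref{local HK}(1).

In (2), Theorem~\ref{HK} gives $\e(R_P)\leq1+\delta$ for all $P$. If $\height(P)\geq2$, then Theorem~\ref{local HK}(2) applies to $R_P$. If $\height(P)\leq1$, then $\e(R_P)$ is the Hilbert-Samuel multiplicity of $R_P$. Being an integer less than $2$, it equals $1$, and $R_P$ is regular. Both conclusions can be checked locally; for strong F-regularity see \cite[Theorem~3.1]{HH89}.
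\end{proof}

In particular, $\min\{1/2,1/d!\}$ works in Theorem~\ref{A}(4). The bound $1/2$ is there for $d\leq1$: the cusp $\mathbb{F}_p[[x^2,x^3]]$ has Hilbert-Kunz multiplicity $2=1+1/d!$.

\section{Global F-signature}\label{Global Fsig}

We first compare the two kinds of free rank over a local ring; compare \cite[Lemma~2.1]{PT18}.

\begin{Lemma}\label{relative}
If $(R,\m,k)$ is local and $N'\subseteq N$, then $\frk(N)\leq\frk(N',N)+\mu(N/N')$.
\end{Lemma}

\begin{proof}
Take a surjection $N\to R^{\oplus a}$ with $a=\frk(N)$. The image of $N'$ in $k^{\oplus a}$ has dimension $b\geq a-\mu(N/N')$, and it projects onto $k^{\oplus b}$ under some choice of $b$ coordinates. By Nakayama's lemma, the corresponding map $N\to R^{\oplus b}$ carries $N'$ onto $R^{\oplus b}$.
\end{proof}

\begin{Theorem}\label{Fsig}
Let $R$ be an F-finite ring and $M$ an $R$-module. Then $\s(M)$ exists. It is $0$ if $Z_R\neq\Spec(R)$, and otherwise
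\[
\s(M)=\min\{\s(M_P)\mid P\in\Spec(R)\}.
\]
Moreover, $\frk(F^e_*M)/p^{e\gamma(R)}\leq\s(M)+C/p^e$ for some constant $C$ and all $e$.
\end{Theorem}

\begin{proof}
Write $\gamma=\gamma(R)$ and take $v\colon F_*M\to M^{\oplus p^\gamma}$ as in Lemma~\ref{maps}. By prime avoidance, $\coker v$ is killed by an element $c$ outside the finitely many primes at which $\alpha=\gamma$. Put $M'=c^2M$, so that $\gamma(M/M')<\gamma$. Since $p\geq2$,
\[
v(F_*M')\supseteq v(F_*(c^pM))=c\,v(F_*M)\supseteq(M')^{\oplus p^\gamma}.
\]
Composing direct sums of the maps $F^i_*v$ for $e\leq i<e+j$ therefore gives a map $F^{e+j}_*M\to(F^e_*M)^{\oplus p^{j\gamma}}$ under which the image of $F^{e+j}_*M'$ contains $(F^e_*M')^{\oplus p^{j\gamma}}$. It follows that
\begin{equation}\label{Fsig step}
\frk(F^{e+j}_*M',F^{e+j}_*M)\geq\frk\bigl((F^e_*M')^{\oplus p^{j\gamma}},(F^e_*M)^{\oplus p^{j\gamma}}\bigr).
\end{equation}
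The same holds after localizing. Hence the lower semi-continuous functions
\[
\sigma_e(P)=\frk(F^e_*M'_P,F^e_*M_P)/p^{e\gamma}
\]
form a non-decreasing sequence, which is bounded by Lemma~\ref{growth}. Their limit $\sigma\geq 0$ is their supremum, so it is lower semi-continuous and attains a minimum at some prime $P_0$.

By Lemma~\ref{relative}, and Lemma~\ref{growth} applied to $M/M'$, there is a constant $C$ with
\[
\sigma_e(P)\leq\frk(F^e_*M_P)/p^{e\gamma}\leq\sigma_e(P)+C/p^e
\]
for all $e$ and $P$. Thus $\sigma(P)=\s(M_P)$ if $P\in Z_R$. If $P\notin Z_R$, then $\sigma(P)=0$ by Lemma~\ref{growth} over $R_P$. So $\sigma(P_0)$ is the value claimed for $\s(M)$. For every $e$ we have
\[
\frk(F^e_*M)/p^{e\gamma}\leq\frk(F^e_*M_{P_0})/p^{e\gamma}\leq\sigma(P_0)+C/p^e,
\]
so it only remains to show that $\liminf_e\frk(F^e_*M)/p^{e\gamma}\geq\sigma(P_0)$.

If $\gamma=0$, this is clear: $R$ is a finite product of local rings, and $\frk$ is the minimum of its local values. Let $\gamma>0$ and $t<\sigma(P_0)$. The open sets $\{P\mid\sigma_e(P)>t\}$ increase with $e$ and cover $\Spec(R)$, so one of them is all of $\Spec(R)$. Fix that $e$ and let $j\to\infty$ in \eqref{Fsig step}, whose left side is at most $\frk(F^{e+j}_*M)$. Corollary~\ref{sums}(2) gives
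\[
\liminf_{j\to\infty}\frac{\frk(F^{e+j}_*M)}{p^{(e+j)\gamma}}\geq\min_P\sigma_e(P)>t.\qedhere
\]
\end{proof}

\begin{Theorem}\label{Fsig values}
Let $R$ be an F-finite ring with $Z_R=\Spec(R)$. Then $R$ is regular exactly when $\s(R)=1$, and strongly F-regular exactly when $\s(R)>0$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{Fsig}, $\s(R)$ is the least of the numbers $\s(R_P)\in[0,1]$. Both properties can be checked locally, so Theorem~\ref{local Fsig} gives the result.
\end{proof}

\section{Global F-invariants under faithfully flat extensions}\label{Flat section}

For a map $R\to T$, write $M_T=M\otimes_RT$. The local inequalities for flat maps go back to Kunz \cite{Kun76} and Yao \cite{Yao06}. We need them only for an Artinian closed fiber, where both come from one length count.

\begin{Lemma}\label{flat local}
Let $(R,\m)\to(T,\n)$ be a flat local map of F-finite rings with $\ell=\lambda_T(T/\m T)$ finite, and let $M$ be an $R$-module. Then $\e(M)\leq\e(M_T)$ and $\s(M)\geq\s(M_T)$.
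\end{Lemma}

\begin{proof}
Fix $e$ and put $\rho=p^{e(\gamma(T)-\gamma(R))}$. As $\dim(R)=\dim(T)$, we have $\rho=p^{e(\alpha(\n)-\alpha(\m))}$. For an $R$-module $L$ of finite length, flatness gives
\begin{equation}\label{length}
\lambda_T(F^e_*(L_T))=p^{e\alpha(\n)}\ell\,\lambda_R(L)=\rho\,\ell\,\lambda_R(F^e_*L).
\end{equation}

Take $L=M/\m^{[p^e]}M$. Then $\lambda_R(F^e_*L)=\mu(F^e_*M)$, while $F^e_*(L_T)=F^e_*(M_T)\otimes_TT/\m T$ has length at most $\ell\,\mu(F^e_*(M_T))$. So $\rho\,\mu(F^e_*M)\leq\mu(F^e_*(M_T))$.

Next take $L=M/I$, where $I$ is the submodule of those $x\in M$ such that every map $F^e_*M\to R$ sends $F^e_*x$ into $\m$. Write $F^e_*M=R^{\oplus a}\oplus W$ with $a=\frk(F^e_*M)$. Then $F^e_*I=\m^{\oplus a}\oplus W$, so $\lambda_R(F^e_*L)=a$. For $t\in T$ and a $T$-linear map $\psi\colon F^e_*(M_T)\to T$, the map $F^e_*x\mapsto\psi(F^e_*(x\otimes t))$ belongs to
\[
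\Hom_R(F^e_*M,T)=\Hom_R(F^e_*M,R)\otimes_RT,
\]
and so sends $F^e_*I$ into $\m T$. Therefore any surjection $F^e_*(M_T)\to T^{\oplus b}$ induces a surjection $F^e_*(L_T)\to(T/\m T)^{\oplus b}$. By \eqref{length}, $\frk(F^e_*(M_T))\leq\rho\,\frk(F^e_*M)$.

Divide both inequalities by $p^{e\gamma(T)}$ and let $e\to\infty$.
\end{proof}

\begin{Theorem}\label{flat}
Let $R\to T$ be a faithfully flat map of F-finite rings and $M$ an $R$-module.
\begin{enumerate}
\item If every prime in $Z_R$ lies under a prime in $Z_T$, then $\e(M)\leq\e(M_T)$.
\item If $Z_R=\Spec(R)$, then $\s(M)\geq\s(M_T)$.
\end{enumerate}
Both hypotheses hold when $R$ and $T$ are domains.
\end{Theorem}

\begin{proof}
(1) By Theorem~\ref{HK}, $\e(M)=\e(M_P)$ for some $P\in Z_R$. Let $Q'\in Z_T$ lie over $P$. Choose $Q\subseteq Q'$ minimal over $PT$ with $\dim(T_{Q'}/QT_{Q'})=\dim(T_{Q'}/PT_{Q'})$. By flatness, $\height(Q)=\height(P)$ and $\height(Q')=\height(Q)+\dim(T_{Q'}/QT_{Q'})$, so $Q\in Z_T$ by \eqref{Kunz}. Lemma~\ref{flat local} for $R_P\to T_Q$ and Theorem~\ref{HK} give $\e(M_P)\leq\e((M_T)_Q)\leq\e(M_T)$.

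(2) By Theorem~\ref{Fsig}, we may assume that $Z_T=\Spec(T)$, and $\s(M)=\s(M_P)$ for some $P$. Let $Q$ be minimal among the primes of $T$ lying over $P$. Lemma~\ref{flat local} and Theorem~\ref{Fsig} give $\s(M_P)\geq\s((M_T)_Q)\geq\s(M_T)$.
\end{proof}

\begin{thebibliography}{CLQ04}

\bibitem[AE08]{AE08} I.~M. Aberbach and F.~Enescu, \emph{Lower bounds for Hilbert-Kunz multiplicities in local rings of fixed dimension}, Michigan Math. J. \textbf{57} (2008), 1--16.

\bibitem[AL03]{AL03} I.~M. Aberbach and G.~J. Leuschke, \emph{The F-signature and strong F-regularity}, Math. Res. Lett. \textbf{10} (2003), 51--56.

\bibitem[Bai17]{Bai17} R.~Baidya, \emph{Surjective and splitting capacities}, arXiv:1710.06010.

\bibitem[BE04]{BE04} M.~Blickle and F.~Enescu, \emph{On rings with small Hilbert-Kunz multiplicity}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2505--2509.

\bibitem[CLQ04]{CLQ04} T.~Coquand, H.~Lombardi, and C.~Quitt\'e, \emph{Generating non-Noetherian modules constructively}, Manuscripta Math. \textbf{115} (2004), 513--520.

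\bibitem[DPY16]{DPY16} A.~De~Stefani, T.~Polstra, and Y.~Yao, \emph{Generalizing Serre's Splitting Theorem and Bass's Cancellation Theorem via free-basic elements}, arXiv:1608.08591.

\bibitem[DPY19]{DPY19} A.~De~Stefani, T.~Polstra, and Y.~Yao, \emph{Globalizing F-invariants}, Adv. Math. \textbf{350} (2019), 359--395. Numbering follows arXiv:1608.08580.

\bibitem[Dut83]{Dut83} S.~P. Dutta, \emph{Frobenius and multiplicities}, J. Algebra \textbf{85} (1983), 424--448.

\bibitem[For64]{For64} O.~Forster, \emph{\"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring}, Math. Z. \textbf{84} (1964), 80--87.

\bibitem[HH89]{HH89} M.~Hochster and C.~Huneke, \emph{Tight closure and strong F-regularity}, M\'em. Soc. Math. France (N.S.) \textbf{38} (1989), 119--133.

\bibitem[HL02]{HL02} C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal Cohen-Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

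\bibitem[Kun69]{Kun69} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Kun76]{Kun76} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[Mon83]{Mon83} P.~Monsky, \emph{The Hilbert-Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Pol18]{Pol18} T.~Polstra, \emph{Uniform bounds in F-finite rings and lower semi-continuity of the F-signature}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3147--3169.

\bibitem[PT18]{PT18} T.~Polstra and K.~Tucker, \emph{F-signature and Hilbert-Kunz multiplicity: a combined approach and comparison}, Algebra Number Theory \textbf{12} (2018), 61--97.

\bibitem[Smi16]{Smi16} I.~Smirnov, \emph{Upper semi-continuity of the Hilbert-Kunz multiplicity}, Compos. Math. \textbf{152} (2016), 477--488.

\bibitem[ST26]{ST26} I.~Smirnov and K.~Tucker, \emph{The asymptotic surjective number and F-surjective signature}, arXiv:2610.22104.

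\bibitem[Sta81]{Sta81} J.~T. Stafford, \emph{Generating modules efficiently: algebraic K-theory for noncommutative Noetherian rings}, J. Algebra \textbf{69} (1981), 312--346.

\bibitem[Swa67]{Swa67} R.~G. Swan, \emph{The number of generators of a module}, Math. Z. \textbf{102} (1967), 318--322.

\bibitem[Tuc12]{Tuc12} K.~Tucker, \emph{F-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\bibitem[WY00]{WY00} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert-Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra \textbf{230} (2000), 295--317.

\bibitem[Yao06]{Yao06} Y.~Yao, \emph{Observations on the F-signature of local rings of characteristic $p$}, J. Algebra \textbf{299} (2006), 198--218.

\end{thebibliography}

\end{document}
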